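\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A short proof of the Wei--Yan theorem]
{Infinitely many positive solutions for nonlinear Schr\"odinger equations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wei and Yan proved that the subcritical equation
\[
-\Delta u+V(|y|)u=u^p,\qquad u\in H^1(\R^N),
\]
has infinitely many non-radial positive solutions, with unbounded energy, if $V(r)$ approaches a positive limit from above like $r^{-m}$ with $m>1$. We give a short proof. The radius of a ring of bumps is found by one integration by parts over a sector and the intermediate value theorem. We need no energy expansion and no asymptotic formula for the interaction of the bumps, and the only linearized operator that we invert is that of a single bump.
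\end{abstract}

\maketitle

\section{Introduction}

The profile $u>0$ of a standing wave $e^{i\omega t}u(y)$ of the equation $i\psi_t+\Delta\psi-\tilde V\psi+|\psi|^{p-1}\psi=0$ solves
\begin{equation}\label{eq}
-\Delta u+Vu=u^p,\quad u>0\ \text{ in }\R^N,\qquad u\in H^1(\R^N),
\end{equation}
with $V=\tilde V+\omega$. We take $N\ge2$ and $p>1$, with $p<\frac{N+2}{N-2}$ if $N\ge3$. The potential is always bounded and measurable, with $\inf V>0$. The energy of a solution is
\[
I(u)=\frac12\int_{\R^N}\bigl(|\nabla u|^2+Vu^2\bigr)-\frac1{p+1}\int_{\R^N}u^{p+1}
=\Bigl(\frac12-\frac1{p+1}\Bigr)\int_{\R^N}u^{p+1}.
\]

If $V$ lies below its limit at infinity, concentration compactness \cite{L} produces a least energy solution. If $V$ lies above its limit, minimization fails and solutions must be sought at higher levels, as in \cite{BL}. Wei and Yan \cite{WY} discovered that a radial potential which decreases slowly to its limit supports infinitely many positive solutions. Their proof is a Lyapunov--Schmidt reduction followed by an expansion of the reduced energy.

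Devillanova and Solimini \cite{DS} then found a min-max proof, which needs only planar symmetry and weaker decay conditions. Potentials without symmetry were treated under a smallness condition in \cite{CPS,AW}, and by an intermediate reduction in \cite{DWY,HLWW}. Molle and Passaseo \cite{MP} allow asymptotically radial potentials, using a min-max scheme with local Nehari and barycenter constraints. These works aim at more general potentials. Our aim is to make the proof of the original theorem as simple as we can.

We assume that $V=V(|y|)$ and that
\begin{equation}\tag{V}
V(r)=V_0+\frac{a+o(1)}{r^m}\quad\text{as }r\to+\infty,\qquad\text{where }V_0>0,\ a>0,\ m>1.
\end{equation}

\begin{theorem}[Wei--Yan]\label{main}
Under assumption {\rm(V)}, problem \eqref{eq} has a sequence of non-radial positive solutions whose energies tend to $+\infty$.
\end{theorem}

\begin{remark}
In \cite{WY} the remainder in (V) is $O(r^{-m-\theta})$ with $\theta>0$, which is a special case. Radial symmetry is used below only through the invariance of $V$ under rotations of $(y_1,y_2)$ and sign changes of $y_2,\dots,y_N$. So the proof also covers the weaker symmetry mentioned in \cite{WY}.
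\end{remark}

We now describe the construction. By scaling we may take $V_0=1$. Let $U$ be the positive radial solution of $-\Delta U+U=U^p$ in $H^1(\R^N)$. We quote two classical facts about it \cite{BeL,GNN,K}; for the second, see also \cite{CGNT}.
\begin{itemize}
\item[(U1)] $U$ is smooth, $U'(|y|)<0$ for $y\ne0$, and $U+|\nabla U|\le Ce^{-|y|}$.
\item[(U2)] The solutions $\varphi\in H^1(\R^N)$ of $-\Delta\varphi+\varphi=pU^{p-1}\varphi$ are exactly the linear combinations of $\partial_1U,\dots,\partial_NU$.
\end{itemize}
For $k\ge3$ and $r>0$, put
\[
x_j=\Bigl(r\cos\frac{2(j-1)\pi}k,\,r\sin\frac{2(j-1)\pi}k,\,0\Bigr),\qquad
\Omega=\Bigl\{y\in\R^N:\ |y_2|\le y_1\tan\frac\pi k\Bigr\},
\]
where $j=1,\dots,k$, and let $U_r(y)=U(y-x_1)$. The sector $\Omega$ does not depend on $r$. It consists of the points for which $x_1$ is a nearest vertex. We call a function \emph{$k$-symmetric} if it is even in $y_2,\dots,y_N$ and invariant under the rotation by $2\pi/k$ of $(y_1,y_2)$. Theorem~\ref{main} will follow from a more precise statement.

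\begin{theorem}\label{ring}
Assume {\rm(V)} with $V_0=1$. There are $\varepsilon>0$ and $r_1>r_0>0$ with the following property. For every large $k$, there are a radius $r\in[r_0k\ln k,\,r_1k\ln k]$ and a $k$-symmetric solution $u$ of \eqref{eq} such that
\[
\sup_{y\in\Omega}\,e^{\varepsilon|y-x_1|}\,|u(y)-U_r(y)|\to0\qquad\text{as }k\to+\infty.
\]
\end{theorem}

The idea is to hold one bump at $x_1$ with a spring, that is, a rank-one term added to the equation. Seen from $x_1$, the sector tends to $\R^N$ and $V$ tends to $1$. The problem with the spring is therefore a small perturbation of one fixed non-degenerate problem, and has a solution for each $r$. Multiplying by $\partial_1u$ and integrating over $\Omega$ expresses the force $\lambda(r)$ in the spring as a boundary term plus a potential term. The boundary term contains the whole interaction between the bumps, and it is \emph{positive pointwise}. Crude bounds then show that $\lambda$ changes sign. At a zero of $\lambda$ we have a true solution.

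The polygon, the sector and the use of $k$ as the large parameter are due to \cite{WY}. Our argument is still a reduction to one variable, in the tradition of \cite{FW}, and removing a kernel by a finite-rank term is a classical device of E.~Schmidt. Exponentially weighted sup norms and balancing of forces appear in \cite{MPW,DWY}. Peng, Wang and Yan \cite{PWY} used local Pohozaev identities to locate bumps, and such identities were applied to the non-degeneracy of polygonal solutions in \cite{GMPY}.

What we add is the combination of the sign of the boundary term with a comparison of Green operators (Lemma~\ref{compare}). It removes from the proof in \cite{WY} the $k$-bump linear theory, the sums over bumps, the expansion and differentiation of the reduced energy, and the division into cases according to $p$. The construction in \cite{WY} does give finer information than Theorem~\ref{ring}, namely the leading constant in $r$ and an error that is small in $H^1(\R^N)$. Theorem~\ref{main} involves neither, and we do not reprove them.

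Section~2 contains the proofs of both theorems. Two estimates for Green operators are proved in the appendix.

\section{Proof of the main result}

Choose $0<\mu\le1\le M$ with $\mu^2\le V\le M^2$. Then fix $\varepsilon,r_0,r_1>0$ such that
\begin{equation}\label{const}
p\varepsilon<\mu,\qquad 4\pi Mr_0<m-1,\qquad (p-1)\varepsilon r_1\ge2m,\qquad r_1>2r_0.
\end{equation}
From now on $k$ is large and $r\in S_k=[r_0k\ln k,\,r_1k\ln k]$. The positive constants $c,C$ depend on neither $k$ nor $r$. Set
\[
d=\operatorname{dist}(x_1,\partial\Omega)=r\sin\frac\pi k,\qquad
\eta=r^{-m}+e^{-(p-1)\varepsilon d},\qquad w(y)=e^{-\varepsilon|y-x_1|}.
\]
Then $2r/k\le d\le\pi r/k$, so $\eta\to0$ uniformly on $S_k$ as $k\to+\infty$. Clearly
\begin{equation}\label{out}
w^p\le\eta w\quad\text{on }\partial\Omega\text{ and outside }\Omega.
\end{equation}
Since $|V-1|\le C(1+|y|)^{-m}$ and $r\le(1+|y|)(1+|y-x_1|)$, we also have
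\begin{equation}\label{pot}
|V(|y|)-1|\le Cr^{-m}(1+|y-x_1|)^m\quad\text{in }\R^N.
\end{equation}

Let $X$ and $Y$ be the Banach spaces of functions on $\R^N$, even in $y_2,\dots,y_N$, with the norms
\[
\|v\|_X=\|v/w\|_{L^\infty},\qquad \|f\|_Y=\|f/w^p\|_{L^\infty}.
\]
Changing $r$ to $s$ changes these norms by a factor of at most $e^{p\varepsilon|r-s|}$. For $f\in Y$, let $f^\sharp$ be the $k$-symmetric function equal to $f$ in $\Omega$. Define
\[
G=(-\Delta+V)^{-1},\qquad G_0=(-\Delta+1)^{-1},\qquad Tf=\mathbf 1_\Omega\,Gf^\sharp ,
\]
where the inverses are taken in $L^2(\R^N)$. Note that $Gf^\sharp$ is $k$-symmetric and that $T$ does not depend on $r$. Lemma~\ref{decay} gives
\begin{equation}\label{G0}
|G_0f|+|\nabla G_0f|\le C\|f\|_Y\,w^p .
\end{equation}
Using Lemma~\ref{compare} in $\Omega$, and \eqref{out} and \eqref{G0} outside $\Omega$, we get
\begin{equation}\label{close}
\|Tf-G_0f\|_X\le C\eta\|f\|_Y .
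\end{equation}

Next we introduce the spring. Write $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(\R^N)$, and let
\[
Z(y)=-y_1(1-|y|)_+,\qquad Z_r(y)=Z(y-x_1),\qquad g_r(v)=v_+^p-\langle v,Z_r\rangle Z_r .
\]
By (U1), $\gamma=\langle\partial_1U,Z\rangle>0$. Since $Z$ is odd in $y_1$, we have $\langle U_r,Z_r\rangle=0$, and hence $U_r=G_0g_r(U_r)$.

The map $t\mapsto t_+^p$ has a locally H\"older continuous derivative, and $v_+^p/w^p=(v/w)_+^p$. So $g_r:X\to Y$ is of class $C^1$, and for $\|v-U_r\|_X\le1$,
\begin{equation}\label{g}
\|g_r(v)\|_Y+\|g_r'(v)\|\le C,\qquad
\|g_r'(v)-g_r'(U_r)\|\le C\|v-U_r\|_X^{\min\{1,p-1\}} .
\end{equation}

\begin{lemma}\label{inv}
The operator $L=\mathrm{Id}-G_0g_r'(U_r)$ is invertible on $X$, and $\|L^{-1}\|$ does not depend on $k$ or $r$.
\end{lemma}

\begin{proof}
Up to a translation, $L$ and the norm of $X$ are the same for all $k$ and $r$. By \eqref{G0} and the Arzel\`a--Ascoli theorem, $G_0:Y\to X$ is compact. It is thus enough to show that $L$ is injective. If $L\varphi=0$, then $\varphi\in H^2(\R^N)$ and
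\[
-\Delta\varphi+\varphi-pU_r^{p-1}\varphi=-\langle\varphi,Z_r\rangle Z_r .
\]
Testing with $\partial_1U_r$ gives $\gamma\langle\varphi,Z_r\rangle=0$. By (U2) and evenness, $\varphi=t\,\partial_1U_r$ for some $t\in\R$. Then $t\gamma=\langle\varphi,Z_r\rangle=0$.
\end{proof}

\begin{proposition}\label{spring}
For large $k$ there is a continuous function $\lambda:S_k\to\R$, and for each $r\in S_k$ a $k$-symmetric function $u_r\in H^2(\R^N)\cap C^1(\R^N)$, such that
\begin{align}
&-\Delta u_r+Vu_r=u_r^p-\lambda(r)Z_r&&\text{in }\Omega,\label{pinned}\\
&|u_r-U_r|+|\nabla(u_r-U_r)|\le C\eta w&&\text{in }\Omega,\label{upper}\\
&u_r(y)\ge c\,e^{-2M|y-x_1|}&&\text{in }\R^N.\label{lower}
\end{align}
If $\lambda(r)=0$, then $u_r$ solves \eqref{eq}.
\end{proposition}

\begin{proof}
We solve $v=Tg_r(v)$ by finding a fixed point of
\[
\Phi_r(v)=v-L^{-1}\bigl(v-Tg_r(v)\bigr).
\]
We have
\begin{align*}
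\Phi_r(U_r)-U_r&=L^{-1}(T-G_0)g_r(U_r),\\
\Phi_r'(v)&=L^{-1}\bigl[(T-G_0)g_r'(v)+G_0\bigl(g_r'(v)-g_r'(U_r)\bigr)\bigr].
\end{align*}
Let $\mathcal B_r=\{v\in X:\|v-U_r\|_X\le\delta\}$, with $\delta>0$ small and fixed. By \eqref{G0}--\eqref{g} and Lemma~\ref{inv}, for large $k$ we have $\|\Phi_r'\|\le\frac12$ on $\mathcal B_r$ and $\|\Phi_r(U_r)-U_r\|_X\le C\eta$. So $\Phi_r$ is a contraction of $\mathcal B_r$, and its fixed point $v_r$ satisfies $\|v_r-U_r\|_X\le C\eta$.

If $s\in S_k$ is close to $r$, then $v_s\in\mathcal B_r$. As $v_s=Tg_s(v_s)$ and $Z$ is Lipschitz,
\[
\|v_s-v_r\|_X\le2\|v_s-\Phi_r(v_s)\|_X
=2\bigl\|L^{-1}T\bigl(g_s(v_s)-g_r(v_s)\bigr)\bigr\|_X\le C|s-r| .
\]
Hence $\lambda(r)=\langle v_r,Z_r\rangle$ is continuous. Moreover $|\lambda(r)|\le C\eta$.

Put $f=g_r(v_r)$ and $u_r=Gf^\sharp$, so that $u_r=v_r$ in $\Omega$. In the ball $B_1(x_1)\subset\Omega$ we have $v_r\ge c$ and $\lambda(r)Z_r=O(\eta)$, so $f\ge c$ there. Outside this ball $f=(v_r)_+^p\ge0$. Thus \eqref{lower} follows from \eqref{mp}. In particular $u_r>0$, which gives \eqref{pinned}. Estimate \eqref{upper} follows from Lemma~\ref{compare}, \eqref{G0} and \eqref{g}, because
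\[
u_r-U_r=(Gf^\sharp-G_0f)+G_0\bigl(g_r(v_r)-g_r(U_r)\bigr).
\]
Finally, if $\lambda(r)=0$, then $f^\sharp=u_r^p$ in all of $\R^N$, by symmetry.
\end{proof}

To determine the sign of $\lambda$, we use the $C^1$ function
\[
h(r)=\int_{\R^N}(V-1)U_r^2,\qquad h'(r)=-2\int_{\R^N}(V-1)U_r\,\partial_1U_r .
\]
By \eqref{upper}, the number $\gamma_r=\langle\partial_1u_r,Z_r\rangle=\gamma+O(\eta)$ is positive for large $k$.

\begin{lemma}\label{force}
For large $k$ and all $r\in S_k$,
\[
\frac ck\,e^{-4Md}-Cr^{-m}\ \le\ \gamma_r\lambda(r)\ \le\ \frac12h'(r)+C\eta^2 .
\]
\end{lemma}

\begin{proof}
Write $u=u_r$ and $E=\frac12|\nabla u|^2+\frac12u^2-\frac1{p+1}u^{p+1}$. Then
\[
(-\Delta u+u-u^p)\,\partial_1u=\partial_1E-\operatorname{div}(\partial_1u\,\nabla u).
\]
We integrate this over $\Omega$, which is legitimate since $u\in H^2\cap C^1\cap L^\infty$. On both faces of $\Omega$ the outer normal $\nu$ has first component $-\sin\frac\pi k$. Also $\partial_\nu u=0$, because a $k$-symmetric function is even across each face. With \eqref{pinned} we obtain
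\begin{equation}\label{balance}
\gamma_r\lambda(r)=\sin\frac\pi k\int_{\partial\Omega}E\;-\int_\Omega(V-1)\,u\,\partial_1u .
\end{equation}

On $\partial\Omega$, \eqref{upper} and \eqref{out} give $u+|\nabla u|\le C\eta w$. Hence $\frac14u^2\le E\le C\eta^2w^2$ there. Apply \eqref{lower} on the unit ball of a face, centered at the point of that face nearest to $x_1$. Since $\int_{\partial\Omega}w^2\le C$, we find
\[
c\,e^{-4Md}\le\int_{\partial\Omega}E\le C\eta^2 .
\]
Again by \eqref{upper} and \eqref{out}, $|\mathbf 1_\Omega\,u\,\partial_1u-U_r\partial_1U_r|\le C\eta w^2$ in $\R^N$. So \eqref{pot} gives
\[
-\int_\Omega(V-1)\,u\,\partial_1u=\frac12h'(r)+O(\eta r^{-m}),\qquad |h'(r)|\le Cr^{-m}.
\]
Inserting these bounds in \eqref{balance}, and using $r^{-m}\le\eta$, proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ring}]
By Proposition~\ref{spring} and the intermediate value theorem, it suffices to show that $\lambda$ takes both signs on $S_k$.

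At $r=r_0k\ln k$ we have $d\le\pi r_0\ln k$ and $r\ge k$. By Lemma~\ref{force} and \eqref{const}, for large $k$,
\[
\gamma_r\lambda(r)\ge c\,k^{-1-4\pi Mr_0}-Ck^{-m}>0 .
\]

Now let $R=\frac12r_1k\ln k$, so that $[R,2R]\subset S_k$. On this interval $d\ge r_1\ln k$. By \eqref{const}, $e^{-(p-1)\varepsilon d}\le k^{-2m}\le R^{-m}$, and so $\eta\le2R^{-m}$. By (V), \eqref{pot} and dominated convergence, $r^mh(r)\to a\int_{\R^N}U^2>0$ as $r\to+\infty$. The mean value theorem therefore gives an $r\in(R,2R)$ with
\[
h'(r)=\frac{h(2R)-h(R)}R\le-cR^{-m-1}.
\]
Since $m>1$, Lemma~\ref{force} yields, at this $r$ and for large $k$,
\[
\gamma_r\lambda(r)\le-cR^{-m-1}+CR^{-2m}<0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $u$ be the solution in Theorem~\ref{ring}, and let $k\to+\infty$. Then $u(x_1)\to U(0)>0$. At the point $(r\cos\frac\pi k,r\sin\frac\pi k,0)\in\partial\Omega$, which has the same norm as $x_1$ and is at distance at least $d$ from it, $u$ tends to $0$. So $u$ is non-radial for large $k$. Moreover,
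\[
I(u)=k\Bigl(\frac12-\frac1{p+1}\Bigr)\int_\Omega u^{p+1}
=k\Bigl(\frac12-\frac1{p+1}\Bigr)\Bigl(\int_{\R^N}U^{p+1}+o(1)\Bigr)\to+\infty .\qedhere
\]
\end{proof}

\appendix

\section{Estimates for the Green operators}

For $\kappa>0$, let $\Gamma_\kappa$ be the decaying fundamental solution of $-\Delta+\kappa^2$. Recall that $\Gamma_\kappa(z)\ge c\,e^{-2\kappa|z|}$, and that $(\Gamma_\kappa+|\nabla\Gamma_\kappa|)e^{\alpha|z|}$ is integrable for $\alpha<\kappa$. We have $G_0f=\Gamma_1*f$. Since $\mu^2\le V\le M^2$, the maximum principle gives
\begin{equation}\label{mp}
\Gamma_M*f\le Gf\le\Gamma_\mu*f\qquad\text{for }0\le f\in L^2(\R^N).
\end{equation}

\begin{lemma}\label{decay}
Let $\rho\ge0$ be a $1$-Lipschitz function and let $0<\alpha\le p\varepsilon$. If $f\in L^2(\R^N)$ and $|f|\le e^{-\alpha\rho}$, then $Gf\in H^2(\R^N)\cap C^1(\R^N)$ and
\[
|Gf|+|\nabla Gf|\le Ce^{-\alpha\rho},
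\]
with $C$ independent of $\rho$. The same holds for $G_0$.
\end{lemma}

\begin{proof}
We have $|f(y-z)|\le e^{-\alpha\rho(y)}e^{\alpha|z|}$ and $\alpha<\mu\le1$. Integrating against $\Gamma_1$, $|\nabla\Gamma_1|$ and $\Gamma_\mu$ proves the statement for $G_0$ and, by \eqref{mp}, the bound for $|Gf|$. The rest follows from $Gf=G_0\bigl(f-(V-1)Gf\bigr)$.
\end{proof}

\begin{lemma}\label{compare}
For every $f\in Y$,
\[
|Gf^\sharp-G_0f|+|\nabla(Gf^\sharp-G_0f)|\le C\eta\|f\|_Y\,w\quad\text{in }\Omega .
\]
\end{lemma}

\begin{proof}
Assume $\|f\|_Y=1$, and write
\[
Gf^\sharp-G_0f=G(f^\sharp-f)-G\bigl((V-1)G_0f\bigr).
\]
By \eqref{pot} and \eqref{G0}, $|(V-1)G_0f|\le Cr^{-m}w$. Lemma~\ref{decay}, with $\rho=|y-x_1|$ and $\alpha=\varepsilon$, bounds the second term and its gradient by $Cr^{-m}w$.

For the first term, take $\rho(y)=\min_{j\ge2}|y-x_j|$. In $\Omega$ we have $f^\sharp=f$. Outside $\Omega$, $\rho(y)$ is the distance from $y$ to the nearest vertex, so both $|f|$ and $|f^\sharp|$ are at most $e^{-p\varepsilon\rho}$. By Lemma~\ref{decay}, the first term and its gradient are bounded by $Ce^{-p\varepsilon\rho}$. Finally, for $y\in\Omega$ we have $\rho(y)\ge|y-x_1|$, and hence
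\[
2\rho(y)\ge\rho(y)+|y-x_1|\ge|x_2-x_1|=2d.
\]
Thus $e^{-p\varepsilon\rho}\le e^{-(p-1)\varepsilon d}\,w$ in $\Omega$.
\end{proof}

\end{document}
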